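\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\hf}{\tfrac12}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\title{Wrapping in beta-deformed $\mathcal N=4$ SYM:\\
arbitrary twist, and twist three at five loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We carry out the sum over mirror bound states in the L\"uscher formula for the
$\mathfrak{sl}(2)$ sector of beta-deformed SYM theory, for arbitrary twist and
spin. The leading wrapping correction becomes the integral of a square, so the
deformation never lowers a scaling dimension at this order. For parity symmetric
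states the formula extends to next-to-leading order. From it we derive the
five-loop anomalous dimension of the lowest twist-3 operator for all even spins.
The correction respects reciprocity and vanishes at large spin. We also prove the
leading twist-2 and twist-3 formulae, which had been inferred from finitely many
spins.
\end{abstract}

\section{Introduction}

At weak coupling, the planar spectrum of $\mathcal N=4$ SYM follows from the
asymptotic Bethe ansatz \cite{BS} until the interactions wrap around the
operator. The next orders are supplied by the L\"uscher formulae \cite{BJ,BHJL}.
They have given the anomalous dimensions of twist-2 and twist-3 operators as
functions of the spin $M$ \cite{BJL,BFLZ,LRV,V6}. The usual procedure is to
evaluate the L\"uscher integrals spin by spin and to fit an ansatz of harmonic
sums to the values.

The $\beta$-deformed theory is described by twisting a transfer matrix
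\cite{GL,ALT}, and wrapping then starts one loop earlier. De Leeuw and
{\L}ukowski \cite{dLL} inferred closed formulae for the leading order (LO)
correction at twist 2 (three loops) and twist 3 (four loops). The large spin
expansion was studied in \cite{BLM}, and orbifold analogues in \cite{dLvT,BM}. At
next-to-leading order (NLO), ten twist-2 values were listed in \cite{dLL}, from
which Velizhanin \cite{Vel} reconstructed a formula for general $M$. The quantum
spectral curve has since given higher orders for individual members of the
Konishi multiplet \cite{MW}. To our knowledge, the results for general spin stop
at twist 3 and at four loops, and all of them rest on fits.

Here we evaluate the L\"uscher formulae for all twists $J$ and spins $M$ at once.
Let $g^2=\lambda/16\pi^2$, which is one quarter of the $g^2$ of \cite{dLL}. Let
$\gamma$ be the anomalous dimension of a state in the undeformed theory, and let
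$E^\beta=\Delta(\beta)-\Delta(0)$. For every primary state of the
$\mathfrak{sl}(2)$ sector we find
\begin{equation}\label{introLO}
E^\beta=g^{2J}\gamma\,\sin^2(\pi J\beta)\int_0^\infty\dd t\,
\frac{\cosh(t/2)}{\sinh^3(t/2)}\left|\int_0^t\vp(t')\,\dd t'\right|^2
+\mathcal O(g^{2J+4}).
\end{equation}
The function $\vp$ is obtained from the non-polynomial solution of the Baxter
equation by a Laplace transform, and it solves a linear differential equation of
order $J$. In particular, the LO correction is strictly positive unless $J\beta$
is an integer. For states with symmetric Bethe roots, eq.~\eqref{master} below
extends \eqref{introLO} to NLO.

For the lowest twist-3 state of even spin $M$ we evaluate this extension in
closed form:
\begin{equation}\label{introNLO}
E^\beta=\frac{32\,g^8\sin^2(3\pi\beta)}{M+1}\Big\{S_1\cK_5
+g^2\big[S_1\cK_7+4S_1^2\cK_6-(S_3+4S_1S_2)\cK_5\big]+\mathcal O(g^4)\Big\},
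\end{equation}
where
\begin{align}
\cK_5={}&20\zeta_5-8\zeta_3S_2-4\cS_{2,3},\label{K5}\\
\cK_6={}&12\zeta_3^2+8\zeta_3(S_3+2\Theta_2)+2S_3^2+6\cS_{2,4}-4\Theta_{2,3}
-2S_{-1}(M)\,\cK_5,\label{K6}\\
\cK_7={}&-490\zeta_7+40\zeta_5(S_1^2+5S_2)
+32\zeta_3(S_4-\cS_{1,1,2}-\cS_{1,2,1})+4S_1S_6\nonumber\\
&+16(\cS_{4,3}+\cS_{2,5}-\cS_{1,1,2,3}-\cS_{1,2,1,3}-\cS_{1,2,3,1}
-\cS_{2,1,3,1}).\label{K7}
\end{align}
The sums are defined in section~\ref{sec:sums}, and their argument is $M/2$
unless shown. Added to the $\mathcal N=4$ result of \cite{BFLZ}, this is the
complete five-loop anomalous dimension. Unlike the lower orders, it contains
alternating sums of argument $M$.

Our physical input is the same as in \cite{dLL}: the L\"uscher formulae with a
twisted transfer matrix. We use no ansatz, and we do not assume reciprocity or
maximal transcendentality.

Section 2 fixes the notation, and section 3 brings the Y-functions to a
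factorized form. In section 4 we sum over bound states and treat twist 2 and
twist 3 at leading order. Section 5 contains the five-loop computation, and
section 6 our conclusions. Two technical steps are left to the appendices.

\section{Definitions}

We first describe the states and the two solutions of their Baxter equation, and
then the sums that appear in the results.

\subsection{Twist-$J$ operators}

A primary operator $\mathcal D^M\mathcal Z^J+\ldots$ with $J,M\ge2$ corresponds
to $M$ real Bethe roots $u_j$ with zero total momentum. We call it
\emph{symmetric} if the set of roots is invariant under $u\to-u$. The lowest
twist-2 and twist-3 states of even spin are symmetric. Put
\begin{equation}
Q(u)=\prod_{j=1}^M(u-u_j),\qquad P(s)=\frac{Q(is)}{Q(i/2)},\qquad
f^*(s)=\overline{f(\bar s)} .
\end{equation}
The zeros of $P$ are imaginary, $P(\pm\hf)=1$, and $P^*(s)=P(-s)$.

We will use the Baxter equation with two small parameters $\kappa$ and $\ep$,
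\begin{equation}\label{baxter}
D_+(s+\hf)\big[P(s+1)-P(s)\big]+D_-(s-\hf)\big[P(s-1)-P(s)\big]=\theta(s)P(s).
\end{equation}
Here $D_\pm(y)=y^{J-2}(y^2\pm\kappa y+\ep)$, and $\theta$ is a polynomial of
degree $J-2$ with leading coefficient $M(M+J-1+2\kappa)$. To first order in the
parameters, the corresponding Bethe equations are
\begin{equation}\label{bethe}
Z_k+\kappa f(u_k)-\ep\,e'(u_k)\in2\pi\mathbb Z,\qquad
e(u)=\frac1{u^2+\frac14},\quad f(u)=\frac{2u}{u^2+\frac14},
\end{equation}
where
\[
e^{iZ_k}=\Big(\frac{u_k+i/2}{u_k-i/2}\Big)^J
\prod_{j\ne k}\frac{u_k-u_j+i}{u_k-u_j-i}.
\]
The Gaudin matrix $\mathcal G_{kj}=\partial Z_k/\partial u_j$ is symmetric and
negative definite, so the roots depend analytically on $\kappa$ and $\ep$.

The one-loop problem is $\kappa=\ep=0$. This is the only case we use for states
that are not symmetric. For symmetric states, the two-loop Bethe equations
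\cite{BS} are \eqref{bethe} with $\kappa=\gamma/2$ and $\ep=Jg^2$, and
$\gamma=4g^2P'(\hf)+\mathcal O(g^4)$. Treating loop corrections as a deformation
of the Baxter equation is familiar from \cite{KRZ,BBKZ}.

\subsection{The second solution}

Write $y^2+\kappa y+\ep=(y+\xi_1)(y+\xi_2)$ and define
\begin{align}\label{defA}
A(y)&=y^{2-J}\prod_{i=1}^2
\frac{\Gamma(1+\xi_i)\,\Gamma(y-\xi_i)}{\Gamma(1-\xi_i)\,\Gamma(y+1+\xi_i)}
\nonumber\\
&=\frac1{y^J}\Big[1-\frac{\ep}{y^2}-\kappa\big(S_1(y)+S_1(y-1)\big)+\ldots\Big],
\end{align}
where $S_1(y)=\psi(1+y)+\gamma_E$ and the dots are of second order in
$\kappa,\ep$. Let
\begin{equation}\label{defq}
w(y)=\frac{A(y)}{P(y+\hf)P(y-\hf)},\qquad
q(s)=P(s)\sum_{k=0}^\infty w(s+\hf+k).
\end{equation}
Then $P(s+1)q(s)-P(s)q(s+1)=A(s+\hf)$. Since $D_+(y+1)A(y+1)=D_-(y)A(y)$, the
function $q$ also solves \eqref{baxter}. This is the standard construction of the
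second solution, see \cite{PS,MV}.

For small $\xi_i$ the function $q$ is analytic in $\re s\ge-\frac14$, where it is
$\mathcal O(|s|^{1-J-M-2\kappa})$. It is therefore a Laplace transform, and we
define $\vp$ by
\begin{equation}\label{laplace}
q(s)=\int_0^\infty\dd t\,e^{-st}\,\frac{\vp(t)}{\sigma(t)},\qquad
\sigma=2\sinh\frac t2 .
\end{equation}
We abbreviate
\begin{equation}
x=\coth\frac t2,\quad V=\frac1{\sigma^2},\qquad\text{so that}\qquad
x'=-2V,\quad V'=-xV,\quad x^2=1+4V .
\end{equation}
As in \cite{FK}, the transform turns the Baxter equation into a differential
equation. Indeed, $q(y-\hf)-q(y+\hf)$ is the Laplace transform of $\vp$, so
\eqref{baxter} becomes
\begin{equation}\label{ode}
\vp^{(J)}-\kappa x\,\vp^{(J-1)}+\ep\,\vp^{(J-2)}
=\sigma^{-1}\theta(\partial_t)\big(\sigma^{-1}\vp\big).
\end{equation}
The exponents at $t=0$ are $-M$, the integers $1,\ldots,J-2$, and
$M+J-1+2\kappa$. The decay of $q$ selects the last one, which fixes $\vp$ up to a
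factor.

With $\partial^{-1}=\int_0^t$ we also define
\begin{equation}
\chi=\partial^{-1}\vp,\qquad\Omega=\partial^{-2}(x\vp),\qquad
\Lambda=\partial^{-3}\vp .
\end{equation}
The normalization of $\vp$ follows from the identity
\[
q(y-\hf)-q(y+\hf)=\frac{A(y)}{P(y+\hf)}
+\Big[\frac{P(y-\hf)}{P(y+\hf)}-1\Big]q(y+\hf).
\]
The last term is analytic for $\re y>-\hf$ and vanishes at $y=0$. Hence
\begin{equation}\label{asym}
\chi(t)\simeq\oint\frac{\dd y}{2\pi i}\,\frac{e^{yt}A(y)}{y\,P(y+\hf)},
\end{equation}
where the contour encloses $0,\xi_1,\xi_2$. The sign $\simeq$ means equality up
to terms that decay exponentially as $t\to\infty$. From now on, integrals without
limits run over $0<t<\infty$.

\subsection{Harmonic sums}\label{sec:sums}

We write $\zeta_a=\zeta(a)$ and
$S_a(n)=\sum_{k=1}^n(\operatorname{sign}a)^k/k^{|a|}$. For a sequence $F$ let
\begin{equation}
\bar F(n)=\hf\big[F(n-1)+F(n)\big],\qquad\nabla F(n)=F(n-1)-F(n).
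\end{equation}
Our nested sums have positive indices and are defined by
\begin{equation}
\cS_a=S_a,\qquad
\cS_{a,b,\ldots}(n)=\sum_{k=1}^n\frac{\bar\cS_{b,\ldots}(k)}{k^a}.
\end{equation}
They lie halfway between strictly and weakly ordered sums, cf.\ \cite{Yam}. They
are combinations of the usual nested sums of the same weight, for example
$\cS_{a,b}=S_{a,b}-\hf S_{a+b}$. Finally, with
$\vartheta_k=S_{-1}(2k)+S_{-1}(2k-1)$, we set
\begin{equation}
\Theta_a(n)=\sum_{k=1}^n\frac{\vartheta_k}{k^a},\qquad
\Theta_{2,3}(n)=\sum_{k=1}^n\frac{\bar\Theta_3(k)}{k^2}.
\end{equation}

\section{Twisted Y-functions}

In this section we show that the LO and NLO contributions together form a single
L\"uscher integral, built from a solution of \eqref{baxter}.

\subsection{The L\"uscher formulae}

Take a mirror bound state with number $a$ and rapidity $u$, and put
$y=\frac a2-iu$. For a function $h$ let
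\begin{equation}
T_a[h]=\sum_{k=0}^{a-1}h(s_k)P(s_k),\qquad s_k=y-\hf-k .
\end{equation}
In appendix~\ref{appA} we bring the asymptotic Y-function of \cite{ALT,dLL} to
the form
\begin{equation}\label{Y}
Y_a=g^{2J}\,\nu\,|w(y)|^2\;T_a[h]\;T_a\big[h+4\sin^2(\pi J\beta)\big],\qquad
\nu=\frac{\prod_jg^2X_j^+X_j^-}{Q(i/2)^2}.
\end{equation}
Here $X_j^\pm$ are the Zhukovsky variables of the magnons, $\kappa=\gamma/2$,
$\ep=Jg^2$, and
\begin{equation}\label{defh}
h(s)=r(s-\hf)+r(-s-\hf),\qquad
r(y)=\frac\gamma2\Big[\frac1y+\frac{g^2P'(\hf)}{y^2}-\frac{g^2}{y^3}\Big].
\end{equation}
For symmetric states \eqref{Y} holds up to relative order $g^4$. For general
states it holds at leading order, with $\kappa=\ep=0$, $\nu=1$ and
$r=\gamma/2y$. In both cases
\begin{equation}\label{regular}
P(v+\hf)\,r(v)+P(v-\hf)\,r(-v)\quad\text{is regular at }v=0 .
\end{equation}

Through NLO the wrapping correction to the energy is
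\begin{equation}\label{luscher}
E=-\sum_{a=1}^\infty\int_{-\infty}^\infty\frac{\dd u}{\pi}
\Big|1-\frac{g^2}{y^2}\Big|^2Y_a+2g^2\sum_je'(u_j)\,\delta u_j .
\end{equation}
The factor in front of $Y_a$ comes from the derivative of the mirror momentum.
The last term is due to the shift of the Bethe roots,
\begin{equation}\label{shift}
\sum_j\mathcal G_{kj}\,\delta u_j=-\frac{\partial\mathcal Y}{\partial u_k},
\qquad\mathcal Y=\sum_{a=1}^\infty\int_{-\infty}^\infty\frac{\dd u}{2\pi}\,Y_a .
\end{equation}
The derivative acts on the zeros of $Q$, at fixed $\gamma$ and $X_j^\pm$. This
form of the prescription of \cite{BJ,BHJL} is due to \cite{AFS,BH}. In
appendix~\ref{appA} we explain why the twist does not affect it.

\subsection{Absorbing the shift of the roots}

From \eqref{bethe} we have, in vector notation,
$\partial_\ep u=\mathcal G^{-1}e'$ and $\partial_\kappa u=-\mathcal G^{-1}f$.
Since $\mathcal G$ is symmetric, the last term of \eqref{luscher} equals
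$-2g^2\sum_k(\partial_\ep u_k)\,\partial\mathcal Y/\partial u_k$. The leading
term of \eqref{luscher} is $-2\mathcal Y$, so this contribution amounts to the
replacement $\ep\to\ep+g^2$ in $Q$. By \eqref{defA}, the factor $|1-g^2/y^2|^2$
amounts to the same replacement in $A$. Both effects are thus included by
choosing
\begin{equation}\label{params}
\kappa=\frac\gamma2,\qquad\ep=(J+1)g^2 .
\end{equation}

The numerator of $\nu$ is not shifted. To expand $\nu$ we use
$gX(u)=u(1-g^2/u^2+\ldots)$ and
\[
\partial_\ep\log Q(i/2)^2=f\cdot\mathcal G^{-1}e'
=-\partial_\kappa\sum_je(u_j)=-2\,\partial_\kappa P'(\hf).
\]
This gives
\begin{equation}\label{nu}
\nu=1+2g^2\big[\partial_\kappa P'(\hf)-(\log P)''(\hf)\big]+\mathcal O(g^4).
\end{equation}
The term $T_a[h]^2$ in \eqref{Y} is the $\mathcal N=4$ wrapping correction. What
remains is
\begin{equation}\label{defI}
E^\beta=-8g^{2J}\nu\sin^2(\pi J\beta)\,I,\qquad
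I=\sum_{a=1}^\infty\ \int\limits_{\re y=a/2}\!\frac{\dd y}{2\pi i}\,
w(y)\,w^*(a-y)\,T_a[1]\,T_a[h].
\end{equation}
We keep $\kappa$ and $\ep$ as independent parameters and expand in them at the
end.

\section{Wrapping correction}

We now evaluate $I$ for any state, and then specialize to twist 2 and twist 3.

\subsection{Arbitrary twist}

By \eqref{regular}, the poles of neighbouring terms of $T_a[h]$ cancel, and only
those at $y=0$ and $y=a$ survive. We may therefore place the contour in
\eqref{defI} just to the right of $\re y=\hf$. We then split $T_a[h]$ into its
terms and move the contour of the $k$-th term to $\re s_k=0$. The poles of $w$
and $w^*$ are reached only for $k=0$ and $k=a-1$, and there they are cancelled by
$P(s_k)$. For $k\ge1$ the contour crosses one pole of $h(s_k)$, at $y=k$. Thus
$I=I_{\rm line}+I_{\rm res}$. The sums below converge absolutely, because
$w=\mathcal O(|y|^{-J-2M-2\kappa})$ and $J+M\ge4$.

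Consider $I_{\rm line}$. Call $s$ the point taken from $T_a[h]$ and $s+l$ the
point taken from $T_a[1]$. At fixed $s$ and $l$, the sums over $a$ and $k$ become
independent sums over the number of points $s_j$ above this pair and the number
below it. These are the sums in \eqref{defq}. They give $q(s+l)q^*(-s)$ for
$l\ge0$ and $q(s)q^*(|l|-s)$ for $l<0$. Since $h$ is real on the imaginary axis,
\begin{equation}\label{Iline}
I_{\rm line}=\re\int_{-i\infty}^{i\infty}\frac{\dd s}{2\pi i}\,
h(s)\,q^*(-s)\Big[q(s)+2\sum_{l=1}^\infty q(s+l)\Big].
\end{equation}

In $I_{\rm res}$ put $y=k+v$ and $a=k+k'$, with $k,k'\ge1$. Then
\[
T_a[1]=\sum_{j=0}^{k-1}P(\hf+v+j)+\sum_{j=0}^{k'-1}P^*(\hf-v+j).
\]
With $U(v)=\sum_{j\ge0}q(\hf+v+j)$, the sums over $k$ and $k'$ give
\begin{align}\label{Ires}
I_{\rm res}&=-\Res_{v=0}\,P(v-\hf)\,r(-v)
\Big[\frac{U(v)\,q^*(\hf-v)}{P(v-\hf)}+\frac{U^*(-v)\,q(\hf+v)}{P(v+\hf)}\Big]
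\nonumber\\
&=2\re\,\Res_{v=0}\,r(v)\,q^*(\hf+v)\,U(-v),
\end{align}
where we used \eqref{regular} in the second term. The Baxter polynomial has now
disappeared from all denominators.

Next we insert \eqref{laplace}. Let $R(t)=\Res_{v=0}r(v)e^{vt}$, which is a
polynomial. On the imaginary axis $h$ is the two-sided Laplace transform of
$-R(-|t|)e^{-|t|/2}$. Using Parseval's identity and $1+2\sum_{l\ge1}e^{-lt}=x$,
we obtain
\begin{gather*}
I=\re\iint\dd t\,\dd t'\,
\frac{\vp(t)\vp^*(t')}{\sigma(t)\sigma(t')}\,H(t,t'),\\
H(t,t')=\frac{R(t-t')\,e^{-t'/2}-\cosh(t/2)\,R(-|t-t'|)\,e^{-|t-t'|/2}}
{\sinh(t/2)} .
\end{gather*}
For $t<t'$ the kernel reduces to $-R(t-t')e^{(t-t')/2}$. Hence, for $t>t'$,
\[
H(t,t')+H(t',t)=\frac{R(t-t')\,e^{-t'/2}-R(t'-t)\,e^{t'/2}}{\sinh(t/2)} .
\]
To the required order $R(t)=\frac\gamma2(1+\hf\kappa t-\hf g^2t^2)$. The integral
over $t'<t$ then produces $\chi$, $\Omega$ and $\Lambda$, and we arrive at
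\begin{equation}\label{master}
\boxed{\;E^\beta=4g^{2J}\gamma\,\nu\sin^2(\pi J\beta)\,N,\qquad
N=2\re\int V\vp^*\Big(\chi-\frac\kappa2\,\Omega-g^2\Lambda\Big).\;}
\end{equation}
With \eqref{params} and \eqref{nu}, this holds for every symmetric state up to
terms of order $g^{2J+6}$.

At leading order \eqref{master} holds for every primary state, and
\begin{equation}
N=\int V\,(|\chi|^2)'=\int xV|\chi|^2>0 .
\end{equation}
This proves \eqref{introLO}.

\subsection{Twist-2}

At leading order \eqref{ode} reads $\vp''=M(M+1)V\vp$. This is Legendre's
equation in the variable $x$. Its solution is $\vp=2\mathsf Q_M(x)\simeq
t-2S_1(M)$, where $\mathsf Q_M$ is the Legendre function of the second kind. The
integrand of $N$ is a total derivative, and \eqref{asym} gives
\begin{equation}
M(M+1)\,N=\lim_{t\to\infty}(2\vp'\chi-\vp^2)=-(\log P)''(\hf).
\end{equation}
The Baxter polynomials $P_M={}_3F_2(-M,M+1,\hf-s;1,1;1)$ obey the continuous Hahn
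recurrence
\[
(M+1)^2P_{M+1}-M^2P_{M-1}=2(2M+1)\,sP_M .
\]
Differentiating it at $s=\hf$ shows, by induction, that $P_M'(\hf)=2S_1(M)$ and
$P_M''(\hf)=4S_1(M)^2+4S_{-2}(M)$. Therefore, for all even $M$,
\begin{equation}\label{tw2}
E^\beta_{LO}=-128\,g^6\sin^2(2\pi\beta)\,\frac{S_1(M)\,S_{-2}(M)}{M(M+1)} .
\end{equation}
This proves eq.~(1.1) of \cite{dLL}.\footnote{The shortened version in
section~4.1 of \cite{dLL} has the coefficient $4$, whereas their eq.~(1.1) and
our \eqref{tw2} both give $-2$ in their normalization.}

\subsection{Twist-3}

Let $M=2n$. For the symmetric state parity gives $\theta(s)=4n(n+1+\kappa)s$, so
\begin{equation}\label{ode3}
\vp_n'''-\kappa x\vp_n''+\ep\vp_n'
=4n(n+1+\kappa)\big(V\vp_n'+\hf V'\vp_n\big).
\end{equation}
We include $n=0$, for which $P=1$. At $\kappa=\ep=0$ this equation is the
symmetric square of Legendre's equation, and $\vp_n=2\mathsf Q_n(x)^2$.

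We will derive recurrences in $n$, exact in $\kappa$ and $\ep$, for the integrals
\begin{equation}
L_n=2\int V\vp_n\chi_n,\qquad W_n=\int xV\vp_n^2,\qquad
\eta_n=\int\vp_n\big[1-x(\vp_n''+\ep\vp_n)+\kappa\vp_n'\big].
\end{equation}
By \eqref{asym}, $\vp_n''-\kappa\vp_n'+\ep\vp_n\simeq1$. All three integrals
therefore converge and are analytic near $\kappa=\ep=0$. It suffices to work in
the open region $\xi_1<\xi_2<0$, where \eqref{asym} gives $\vp_n(\infty)=1/\ep$.

Put $m=n+\kappa$ and $\varpi=(nm+\ep)/(n+m)$. The functions $\vp_-=\vp_{n-1}$,
$\vp_+=\vp_n$ and $p=\chi_{n-1}-\chi_n$ satisfy
\begin{equation}\label{ladder}
\vp_-'=m(x\vp_--\varpi p),\qquad\vp_+'=-n(x\vp_+-\varpi p),\qquad
p'=\vp_--\vp_+ .
\end{equation}
To see this, start from $\vp_+=\vp_n$ and define $p$ and $\vp_-$ by the last two
equations. The first equation is then equivalent to \eqref{ode3}. The system is
invariant under
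\begin{equation}\label{sym}
n\leftrightarrow-m,\qquad\vp_-\leftrightarrow\vp_+,\qquad p\to-p,
\end{equation}
so $\vp_-$ solves \eqref{ode3} with $n$ replaced by $n-1$. It is
$\mathcal O(t^{2n+2\kappa})$ at the origin and tends to $1/\ep$ at infinity.
Hence $\vp_-=\vp_{n-1}$, and $p(0)=0$ identifies $p$.

Now let $G=\vp_-/m+\vp_+/n$ and $b=xG-p$. From \eqref{ladder} we get $G'=xp'$,
$p(\infty)=1/(\ep\varpi)$ and
\begin{equation}\label{bprime}
b'=2V\Big[\frac{2m-1}m\vp_--\frac{2n+1}n\vp_+\Big],\qquad
b(0)=0,\qquad b_n\equiv b(\infty)=\frac1{nm\varpi}.
\end{equation}
We need three consequences of \eqref{ladder}. First,
$b'p=(xGp-\hf p^2-\hf G^2)'$, so
\begin{equation}\label{c1}
\int b'p=-\hf b_n^2 .
\end{equation}
Second, integrating $(V\vp_\mp^2)'$ gives
\begin{equation}\label{c2}
2\int V\vp_-p=\frac{2m-1}{m\varpi}\,W_{n-1},\qquad
2\int V\vp_+p=\frac{2n+1}{n\varpi}\,W_n .
\end{equation}
Third, eliminating $p$ and $\vp_-$ gives
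\[
\vp_+\,b/b_n=\vp_+\big[x(\vp_+''+\ep\vp_+)-\kappa\vp_+'\big]+2n(V\vp_+^2)' .
\]
This identity and its image under \eqref{sym} imply
\begin{equation}\label{c3}
\int b'\chi_n=\int(b_n-b)\vp_n=b_n\eta_n,\qquad
\int b'\chi_{n-1}=b_n\eta_{n-1}.
\end{equation}

To remove the coefficients in \eqref{bprime}, define
\begin{equation}
\omega_n=\prod_{k=1}^n\frac{(2k+1)(k+\kappa)}{(2k-1+2\kappa)\,k},\qquad
\varrho_n=\frac{n\,\omega_n}{2n+1},\qquad
K_n=\omega_nL_n,\qquad C_n=\omega_n^2W_n .
\end{equation}
We compare \eqref{c1} with \eqref{c3}, and we insert \eqref{bprime} and
\eqref{c2} into \eqref{c1} and into the average of the two relations \eqref{c3}.
This yields the triangular system
\begin{equation}\label{rec}
\nabla\eta=-\frac{b_n}2,\qquad
\nabla C=-\frac{\varrho_n^2\,b_n}{2nm},\qquad
\nabla K=b_n\Big(\varrho_n\,\bar\eta+\frac{nm}{\varrho_n}\,\bar C\Big).
\end{equation}

At $\kappa=\ep=0$ we have $\omega_n=2n+1$, $\varrho_n=n$ and $b_n=2/n^3$. The
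function $\vp_0=t^2/2$ gives $\eta_0=-2\zeta_3$, $C_0=6\zeta_3$ and
$K_0=20\zeta_5$. Hence
\begin{equation}\label{recLO}
\eta_n=S_3-2\zeta_3,\qquad C_n=S_3+6\zeta_3,\qquad
\nabla K=\frac{8\zeta_3+4\bar S_3}{n^2},
\end{equation}
so that $K_n=\cK_5$. With $\gamma=8g^2S_1$ we obtain the first term of
\eqref{introNLO}. This proves eq.~(1.2) of \cite{dLL}.

The integral $W_n$ provides a further check. When both transfer matrices are
twisted, the leading correction is proportional to \eqref{Iline} with $h=1$,
which is $W_n=(S_3+6\zeta_3)/(M+1)^2$. This is the orbifold formula of \cite{BM}.

\section{NLO wrapping corrections}

Before turning to five loops, we test \eqref{master} against a known four-loop
value.

\subsection{A test at twist 2}

For $J=2$, multiply \eqref{ode} by $\chi-\hf\kappa\Omega-g^2\Lambda$ and
integrate by parts. To first order in $g^2$ this gives
\begin{align}\label{test}
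(\hf\theta+\kappa)N=\lim_{t\to\infty}\Big[&\vp'\chi-\hf\vp^2+\hf\ep\chi^2
-\kappa\vp\chi-g^2\big(\vp'\Lambda-\vp\Lambda'+\hf\chi^2\big)\nonumber\\
&-\hf\kappa\big(\vp'\Omega-\vp\Omega'-\partial^{-1}(x\vp^2)\big)\Big].
\end{align}
At this order each function on the right is asymptotically a polynomial in $t$.
Since the limit exists, we may replace each of them by the constant term of its
polynomial.

For $M=2$ we have $\gamma=12g^2-48g^4+\ldots$, $\ep=3g^2$, $\theta=6+4\kappa$ and
$P=1+(3-\kappa-3\ep)(s^2-\frac14)$. Thus $\nu=1+4g^2$. The constant terms given by
\eqref{asym} are
\[
\vp'\to1-36g^2,\qquad\vp\to-3+(78-12\zeta_2)g^2,\qquad
\chi\to6+(12\zeta_3+36\zeta_2-156)g^2 .
\]
The other terms are needed only at leading order, where
$q=P(s)\psi'(s+\hf)-3s$:
\[
\Lambda'\to-6\zeta_2,\quad\Lambda\to12\zeta_3,\quad\Omega'\to3+2\zeta_2,\quad
\Omega\to-6-4\zeta_3,\quad\partial^{-1}(x\vp^2)\to4\zeta_3-\tfrac{21}2 .
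\]
For the last one we used the Legendre identity
$\partial_t(\mathsf Q_{k-1}^2+\mathsf Q_k^2)=kx(\mathsf Q_{k-1}^2-\mathsf Q_k^2)$.
The right-hand side of \eqref{test} is $\frac32+(24\zeta_3-\frac{69}2)g^2$, and
so
\begin{equation}
E^\beta=\sin^2(2\pi\beta)\big[24g^6+(384\zeta_3-696)g^8\big].
\end{equation}
The $g^8$ coefficient is $4^4(\frac32\zeta_3-\frac{87}{32})$, in agreement with
the first entry of the table in \cite{dLL}. Every term of \eqref{master}
contributes to this number.

\subsection{Different contributions at twist 3}

For $J=3$ we have $\ep=4g^2$ and $\kappa=4g^2S_1+\mathcal O(g^4)$, so that
\begin{equation}\label{N3}
N=\frac{K_n}{\omega_n}-g^2\,\frac{K^\Lambda_n+2S_1K^\Omega_n}{2n+1}.
\end{equation}
Here $K^\Omega_n=2(2n+1)\int V\vp_n\Omega_n$ and
$K^\Lambda_n=2(2n+1)\int V\vp_n\Lambda_n$, both taken at $\kappa=\ep=0$.

\paragraph{The prefactor.}
By \eqref{asym}, $p(\infty)$ is $1/\ep$ times the increase of $P'(\hf)$ from
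$n-1$ to $n$. This increase is therefore $1/\varpi$, which gives
$P'(\hf)=2S_1-\kappa S_2-2\ep S_3+\ldots$. At leading order
$\vp_n\simeq\hf(t-2S_1)^2$, and comparison with \eqref{asym} gives
$(\log P)''(\hf)=0$. Thus $\nu=1-2g^2S_2$. The two-loop anomalous dimension is
$\gamma=8g^2S_1-8g^4(S_3+2S_1S_2)$ \cite{KLRSV,Bec}, and hence
\begin{equation}\label{gammanu}
\gamma\nu=8g^2\big[S_1-g^2(S_3+4S_1S_2)\big].
\end{equation}

\paragraph{The integral $K_n$.}
To first order in $\kappa$ and $\ep$,
\[
\omega_n=(2n+1)\big[1+2\kappa S_{-1}(2n)\big],\qquad
\frac{\varrho_n^2}{nm}=1+2\kappa\vartheta_n,\qquad
\frac{b_n}2=\frac1{n^3}-\frac{3\kappa}{2n^4}-\frac\ep{n^5}.
\]
The initial values, computed in appendix~\ref{appB}, are
\begin{equation}\label{initial}
\eta_0=-2\zeta_3+2\ep\zeta_5,\qquad C_0=6\zeta_3-30\ep\zeta_5,\qquad
K_0=20\zeta_5-112\ep\zeta_7+12\kappa\zeta_3^2 .
\end{equation}
The system \eqref{rec} then gives
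\begin{align*}
\eta_n&=S_3-2\zeta_3+\ep(2\zeta_5-S_5)-\tfrac32\kappa S_4,\\
C_n&=S_3+6\zeta_3-\ep(30\zeta_5+S_5)+\kappa(2\Theta_3-\tfrac32S_4),\\
\frac{n^2}2\nabla K&=(4\zeta_3+2\bar S_3)\Big(1-\frac\kappa n-\frac\ep{n^2}\Big)
-\ep(28\zeta_5+2\bar S_5)+\kappa(2\bar\Theta_3-3\bar S_4-8\zeta_3\vartheta_n).
\end{align*}
Summing the last line and using $\cS_{3,3}=\hf S_3^2$, we find
\begin{equation}\label{Kdef}
(2n+1)\frac{K_n}{\omega_n}=\cK_5+\kappa\,\cK_6
+\ep\big(-112\zeta_7+56\zeta_5S_2+8\zeta_3S_4+4\cS_{4,3}+4\cS_{2,5}\big).
\end{equation}

\paragraph{The integrals $K^\Omega_n$ and $K^\Lambda_n$.}
Now $\kappa=\ep=0$, and we write $\delta=1/n$. The system \eqref{ladder} gives
$b=\delta^2p''$. Integrating the system twice gives
\begin{equation}\label{p2}
p_2\equiv\partial^{-2}p=\nabla\Lambda
=2\delta(\Omega_n+\delta\chi_n)=2\delta(\Omega_{n-1}-\delta\chi_{n-1}).
\end{equation}
We multiply \eqref{bprime} by $p_2$ or by $\bar\Lambda$, integrate, and use
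\eqref{p2}. The result is
\begin{equation}\label{recOL}
\nabla K^\Omega=2\delta\bar K+\hf\int p_2\,p''',\qquad
\nabla K^\Lambda=2\delta\bar K^\Omega-\delta^2\nabla K+\delta\int\bar\Lambda\,p''' .
\end{equation}
Both integrals are fixed by the large $t$ asymptotics, because
\begin{align*}
p_2\,p'''&=\big(p_2\,p''-p_2'\,p'+\hf p^2\big)',\\
\bar\Lambda\,p'''&=\big(\bar\Lambda p''-\bar\Lambda'p'+\bar\chi p
+\hf\delta^2(\vp_-^2-\vp_+^2)\big)'-\delta\,x(\vp_-^2+\vp_+^2).
\end{align*}
In terms of $t_n=t-2S_1(n)$, the asymptotics have the form
\[
\Lambda_n\simeq\frac{t_n^5}{120}+\frac{\ell_3}2t_n^2+\ell_4t_n+\ell_5,\qquad
\Omega_n\simeq\frac{t_n^4}{24}+\mu_3t_n+\mu_4,\qquad
\partial^{-1}(x\vp_n^2)\simeq\frac{t_n^5}{20}+c_5 .
\]
At $n=0$ the $\ell_i$ vanish, $\mu_3=2\zeta_3$, $\mu_4=-6\zeta_4$ and
$c_5=12\zeta_5$.

Put $\tau=t_n+\delta=t_{n-1}-\delta$. Then \eqref{ladder} gives
$p\simeq\delta(\tau^2-\delta^2)$, and it also gives
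\[
\partial^{-1}\big[x(\vp_-^2-\vp_+^2)\big]=\hf\delta(\vp_-^2+\vp_+^2)+\tfrac14np^2 .
\]
Comparing the asymptotic polynomials in this relation and in \eqref{p2}, we get
\begin{gather}
\nabla\ell_3=-\tfrac43\delta^3,\qquad\nabla\mu_3=\tfrac23\delta^3,\qquad
\nabla\mu_4=-\nabla\ell_4=2\delta(\bar\ell_3-\bar\mu_3),\nonumber\\
\nabla\ell_5=2\delta(\bar\mu_4-\bar\ell_4)+\tfrac{12}5\delta^5,\qquad
\nabla c_5=\tfrac25\delta^5 .\label{recconst}
\end{gather}
In particular,
\begin{align*}
\ell_4=-\mu_4-6\zeta_4&=4\cS_{1,3}-4\zeta_3S_1,\\
\ell_5-c_5&=16\cS_{1,1,3}-8\zeta_3S_1^2+12\zeta_4S_1-2S_5-12\zeta_5 .
\end{align*}
The integrals in \eqref{recOL} converge, so the polynomials may be evaluated at
any point, and we choose $\tau=0$. There $p=-\delta^3$, $p'=0$, $p''=2\delta$,
$p_2=2\delta\bar\mu_4+\frac74\delta^5$, $\bar\chi=\bar\ell_3$ and
$\bar\Lambda=\hf\delta^2\bar\ell_3+\hf\delta\nabla\ell_4+\bar\ell_5$. With
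\eqref{recLO} we obtain
\begin{align}
\nabla K^\Omega&=2\delta\bar K+2\delta^2\bar\mu_4+2\delta^6,\label{recO}\\
\nabla K^\Lambda&=2\delta\bar K^\Omega+2\delta^2(\bar\ell_5-\bar c_5)
-\delta^4(4\zeta_3+8\bar S_3).\label{recL}
\end{align}
Since $K^\Lambda_0=\int Vt^7/120=42\zeta_7$, the solutions are
\begin{align*}
K^\Omega_n={}&K^\Omega_0-40\zeta_5S_1+12\zeta_4S_2+8\zeta_3(2\cS_{1,2}-\cS_{2,1})
+8(\cS_{1,2,3}+\cS_{2,1,3})-2S_6,\\
K^\Lambda_n={}&42\zeta_7-2S_1K^\Omega_0+\zeta_5(40S_1^2+24S_2)-24\zeta_4S_1S_2\\
&+4\zeta_3(S_4-8\cS_{1,1,2}+4\cS_{1,2,1}+8\cS_{2,1,1})\\
&-16(\cS_{1,1,2,3}+\cS_{1,2,1,3}+2\cS_{2,1,1,3})
+4(\cS_{1,6}+\cS_{2,5}+2\cS_{4,3}).
\end{align*}

To combine them we use the product rules
$\nabla(F_1F_2)=\bar F_1\nabla F_2+\bar F_2\nabla F_1$ and
$\bar F_1\bar F_2=\overline{F_1F_2}-\frac14\nabla F_1\nabla F_2$. They imply
\begin{align*}
S_1\cS_{1,2}&=2\cS_{1,1,2}+\cS_{1,2,1}-\tfrac14S_4,\qquad
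S_1\cS_{2,1}=\cS_{1,2,1}+2\cS_{2,1,1}-\tfrac14S_4,\\
S_1\cS_{1,2,3}&=2\cS_{1,1,2,3}+\cS_{1,2,1,3}+\cS_{1,2,3,1}
-\tfrac14(\cS_{1,6}+\cS_{4,3}),\\
S_1\cS_{2,1,3}&=\cS_{1,2,1,3}+2\cS_{2,1,1,3}+\cS_{2,1,3,1}
-\tfrac14(\cS_{2,5}+\cS_{4,3}).
\end{align*}
The constant $K_0^\Omega$ and the terms with $\zeta_4$ cancel, leaving
\begin{align}\label{X}
K^\Lambda_n+2S_1K^\Omega_n={}&42\zeta_7+\zeta_5(24S_2-40S_1^2)
+32\zeta_3(\cS_{1,1,2}+\cS_{1,2,1})-4S_1S_6\nonumber\\
&+16(\cS_{1,1,2,3}+\cS_{1,2,1,3}+\cS_{1,2,3,1}+\cS_{2,1,3,1}).
\end{align}

\subsection{Results}

Inserting \eqref{N3}, \eqref{gammanu}, \eqref{Kdef} and \eqref{X} into
\eqref{master} gives the five-loop formula \eqref{introNLO}. Its first two values
are
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|}\hline
$M$&coefficient of $g^{10}\sin^2(3\pi\beta)$ in $E^\beta$\\\hline\hline
2&$\frac{64}3\big(23-20\zeta_3+24\zeta_3^2+110\zeta_5-245\zeta_7\big)$\\\hline
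4&$\frac{14439}{20}-\frac{6792}5\zeta_3+\frac{3456}5\zeta_3^2+3504\zeta_5
-4704\zeta_7$\\\hline
\end{tabular}
\end{center}
If $1/(M+1)$ is given weight one, every term of the five-loop coefficient has the
maximal weight nine.

\paragraph{Large spin.}
Let $\|F\|^2=\int xVF^2$. For $F=\chi,\Omega',\Omega,\Lambda',\Lambda$,
integration by parts gives $\|F\|^2=2\int VFF'\le2\|F\|\,\|F'/x\|$. As $x\ge1$,
the norms of $\chi$, $\Omega$ and $\Lambda$ are at most $8\|\vp\|$. By
\eqref{rec}, $\|\vp_n\|^2=C_n/\omega_n^2=\mathcal O(n^{-2})$. Hence $K_n$,
$K_n^\Omega$ and $K_n^\Lambda$ tend to zero. The convergence of $K_n$ is uniform
for small complex $\kappa,\ep$, again by \eqref{rec}. Its Taylor coefficients
therefore tend to zero as well.

The increments of all these sequences are $\mathcal O(n^{-2})$. For
\eqref{recL} this requires that $\ell_5$ be bounded. That follows from
\eqref{recconst}, since Euler's sum $\sum_{k>l}k^{-3}l^{-1}=\zeta_4/4$ shows that
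$\ell_4$ and $\mu_4$ are both $-3\zeta_4+\mathcal O(n^{-2})$. Consequently
$\cK_5,\cK_6,\cK_7=\mathcal O(1/M)$, and
\begin{equation}
E^\beta_{NLO}=\mathcal O\Big(\frac{\log^2M}{M^2}\Big).
\end{equation}
The cusp anomalous dimension receives no correction.

\paragraph{Reciprocity.}
Define $\mathcal P$ by $\gamma=\mathcal P(M+\hf\gamma)$, and likewise in the
deformed theory \cite{DM,BK}. For twist 3, reciprocity says that the large $M$
expansion of $\mathcal P(M)$ contains only even powers of $M+1$, up to logarithms
of $M+1$. This is known for the undeformed theory at the orders we need
\cite{BDM}.

The deformation changes $\mathcal P$ by $\delta\mathcal P=(1-\hf\mathcal
P')E^\beta$, where $\hf\mathcal P'=2g^2(\zeta_2-S_2)+\ldots$. The term $S_2$
cancels against the one in $\nu$, so through five loops
\begin{equation}
\delta\mathcal P(M+\hf\gamma)=4g^6(1-2g^2\zeta_2)\sin^2(3\pi\beta)\,\gamma\,N .
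\end{equation}
It remains to show that, at fixed $\kappa$, the expansion of $N$ is even in
$j=n+\hf(1+\kappa)=\hf(M+\hf\gamma+1)$.

Suppose that $\nabla F$ has an expansion of definite parity in $j-\hf$. By the
Euler--Maclaurin formula, $F-F(\infty)$ then has the opposite parity in $j$.
Moreover, $\bar F$ has the same parity in $j-\hf$ as $F$ has in $j$. Now
Stirling's series shows that
\[
\omega_n\propto
\frac{\Gamma(j+1-\frac\kappa2)\,\Gamma(j+\frac12+\frac\kappa2)}
{\Gamma(j+\frac\kappa2)\,\Gamma(j+\frac12-\frac\kappa2)}
\]
is odd in $j$. In the variable $j-\hf$, the product $nm$ is even and $b_n$ is
odd. So is $\varrho_n$, because
$\varrho_n^2=nm\,\omega_n\omega_{n-1}/[(2j-1)^2-(1-\kappa)^2]$ and $\varrho_n$
grows linearly. By \eqref{rec}, $\eta$ and $C$ are even in $j$, and $K$ is odd
because $K_\infty=0$. In the same way \eqref{recconst}--\eqref{recL} show that
$K^\Omega$ and $K^\Lambda$ are odd. Hence \eqref{N3} is even, and the five-loop
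correction respects reciprocity.

\section{Conclusions}

We have reduced the $\beta$-dependent wrapping correction in the
$\mathfrak{sl}(2)$ sector to the integral \eqref{master}. It holds at LO for all
primary states, where it is positive, and at NLO for all symmetric states. It
proves the two closed formulae of \cite{dLL} and gives the five-loop twist-3
anomalous dimension \eqref{introNLO}.

These statements are consequences of the L\"uscher formulae, which we have not
derived from the field theory. We know of no independent five-loop data at
twist 3. The two values in section 5.3 could be tested with the twisted quantum
spectral curve along the lines of \cite{MW}.

Two extensions remain open. One is the NLO correction for states that are not
symmetric, where further conserved charges enter. The other is the large spin
limit of \eqref{ode} for $J\ge4$, which would show how wrapping is suppressed at
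higher twist.

\appendix

\section{The asymptotic Y-function}\label{appA}

Let $X(u)$ solve $X+1/X=u/g$ with $|X|>1$, and let $X_j^\pm=X(u_j\pm\frac i2)$.
With $z=u+\frac{ia}2=iy$, the mirror particle has $x^+=1/X(z)$ and
$x^-=X(\bar z)$. The Y-function is \cite{ALT,dLL}
\[
Y_a=\Big(\frac{x^+}{x^-}\Big)^J\,T_{a,1}\big|_{\alpha=0}\;
T_{a,1}\big|_{\alpha=2\pi J\beta}\;\prod_jS^{a1_*}_{\mathfrak{sl}(2)}(u,u_j).
\]
Define
\[
B_\pm(z)=\prod_j\Big(1-\frac1{X(z)X_j^\pm}\Big),\qquad\rho=\frac{B_+}{B_-},
\]
so that $Q(z\mp\frac i2)=g^MB_\pm(z)\prod_j(X(z)-X_j^\pm)$.

The transfer matrix $T_{a,1}$ with twist $\alpha$ is written out in section~3.1
and the appendix of \cite{dLL}. The eigenvalues $\lambda_\pm$ that appear there
factorize as
\[
\frac{(X_j^--X^{\pm1})(X_j^+-X^{\mp1})}{(X_j^--x^+)(X_j^+-1/x^+)},\qquad
X=X(z-ik).
\]
For zero total momentum the transfer matrix therefore equals
\begin{equation}\label{Tapp}
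T_{a,1}=\frac{\rho(z)}{Q(z-\frac i2)}\sum_{k=0}^{a-1}Q(is_k)
\Big[\frac1{\rho(is_k+\frac i2)}+\rho(is_k-\tfrac i2)-2\cos\alpha\Big].
\end{equation}
We have taken $\prod_j(X_j^+/X_j^-)^{1/2}=1$, so that the untwisted transfer
matrix vanishes at $g=0$, as supersymmetry requires.

With the mirror--string dressing factor of \cite{AF}, the scalar factor is
\[
\prod_jS^{a1_*}_{\mathfrak{sl}(2)}=e^{\Xi}\,
\frac{Q(z+\frac i2)Q(z-\frac i2)}{Q(\bar z+\frac i2)Q(\bar z-\frac i2)}
\prod_j\frac{(x^+-X_j^-)(X_j^--1/x^-)(X_j^+-1/x^-)}{(x^+-X_j^+)(X_j^--1/x^+)^2}.
\]
Here $\Xi$ collects the integral terms of the dressing phase. Its weak coupling
expansion is \cite{BHJL,dLL}
\[
\Xi=-\tfrac\gamma2\big[2\gamma_E+\psi(1+y)+\psi(1-y)+\text{c.c.}\big]
+\mathcal O(g^4).
\]
Since $y+\bar y$ is an integer, the reflection formula allows us to replace
$\psi(1-y)$ by $\psi(y)$. It follows that
$(x^+/x^-)^Je^\Xi=g^{2J}|A(y)|^2$ up to relative order $g^4$, with
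$\kappa=\gamma/2$ and $\ep=Jg^2$.

The rest of the scalar factor, multiplied by the square of the prefactor in
\eqref{Tapp}, is
\[
\frac{|B_+(z)B_-(z)|^2\,\prod_jg^2X_j^+X_j^-}{|Q(z+\frac i2)Q(z-\frac i2)|^2}.
\]
For any state, $B_+B_-=1+\mathcal O(g^2)$ and
$\rho(iy)=1+\gamma/2y+\mathcal O(g^4)$. For a symmetric state the sums
$\sum_j(1/X_j^++1/X_j^-)$ and $\sum_j[(X_j^+)^{-2}-(X_j^-)^{-2}]$ vanish, so that
\[
B_+B_-=1+\mathcal O(g^4),\qquad
\log\rho(iy)=\frac\gamma2\Big(\frac1y-\frac{g^2}{y^3}\Big)+\mathcal O(g^6).
\]
Thus $\rho(iy)^{\pm1}=1+r(\pm y)$ to the required order, which proves \eqref{Y}.

Finally we comment on \eqref{shift}. The function $Y_a$ is a sum of products of
one-magnon factors, and the twist only changes the coefficients in this sum. In
the prescription of \cite{BJ,BHJL}, the shift of the $k$-th Bethe equation is
obtained by differentiating the $k$-th factor with respect to $u$. At leading
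order this factor depends on $u$ only through $u-u_k$ and through its share of
$\rho$. The first dependence gives \eqref{shift}. The second gives a term
proportional to $e(u_k)$, which is even in $u_k$. It drops out of the energy of a
symmetric state, because $\mathcal G^{-1}e'$ is odd.

\section{Initial values}\label{appB}

For $J=3$ and $n=0$, the Laplace transform of $\vp_0$ is
\[
A(y)=y^{-3}-\ep y^{-5}+\kappa A_1(y)+\ldots,\qquad
A_1(y)=y^{-4}-2S_1(y)\,y^{-3}.
\]
Equivalently,
\[
\vp_0=\frac{t^2}2-\frac{\ep t^4}{24}
+\kappa\Big[\frac{t^3}6-2\zeta_2t+2\zeta_3-2\operatorname{Li}_3(e^{-t})\Big]
+\ldots
\]
We use $xV=\sum_{a\ge1}a^2e^{-at}$, $x-1=2\sum_{a\ge1}e^{-at}$ and
$K_0=\int xV\chi_0^2$. The terms of \eqref{initial} without $\kappa$ are then
elementary. With $\zeta_{a,b}=\sum_{k>l}k^{-a}l^{-b}$, the coefficients of
$\kappa$ are
\begin{align*}
\eta_0:&\quad-2\sum_aA_1(a)+\int\frac{t^2}2\,(t-2x\log\sigma)
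=8\zeta_{3,1}-2\zeta_4,\\
C_0:&\quad\sum_aa^2A_1''(a)=12\zeta_{2,2}-20\zeta_{3,1}-4\zeta_4,\\
K_0:&\quad-\frac13\sum_aa^2\Big(\frac{A_1}y\Big)'''\Big|_{y=a}
=4\zeta_{4,2}+16\zeta_{3,3}+40\zeta_{2,4}-80\zeta_{5,1}-10\zeta_6 .
\end{align*}
The classical values of the double sums are
\begin{gather*}
\zeta_{3,1}=\tfrac14\zeta_4,\qquad\zeta_{2,2}=\tfrac34\zeta_4,\qquad
\zeta_{5,1}=\tfrac34\zeta_6-\hf\zeta_3^2,\\
\zeta_{4,2}=\zeta_3^2-\tfrac43\zeta_6,\qquad
\zeta_{3,3}=\hf(\zeta_3^2-\zeta_6),\qquad
\zeta_{2,4}=\tfrac{25}{12}\zeta_6-\zeta_3^2 .
\end{gather*}
They reduce the three coefficients to $0$, $0$ and $12\zeta_3^2$, as stated in
\eqref{initial}.

\end{document}
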